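\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\LP}{\mathrm{LP}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

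\title[Approximation via Embeddings of Minimal Dimension]{Approximation of K\"ahler and Sasakian Structures\\ via Embeddings of Minimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(L,h)$ be a positive line bundle with curvature $\omega$ over a compact complex manifold of dimension $n$. Tian's theorem approximates $\omega$ by Fubini--Study metrics using all sections of $L^k$, whose number grows like $k^n$. The Sasakian approximation theorems of Loi--Placini and Herrmann--Hsiao--Lamel use spheres of similarly large dimension. We determine how many sections are needed. With a fixed number $N$ of sections and $k$ large, the smallest possible error is $\exp(-cN^{1/n})$, where $c$ lies between two positive constants depending only on $n$. These constants come from sphere packing in $\R^{2n}$. If the error is measured in $L^p$, $p<\infty$, then $c$ tends to $\pi$ for every manifold of dimension $4$ and to $2\pi$ for every manifold of dimension $12$. Furthermore, approximation in $\cC^\infty$-topology by $N_k$ sections of $L^k$ is possible if and only if $N_k/(\log k)^n\to\infty$. We deduce corresponding results for embeddings of regular Sasakian manifolds into weighted spheres.
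\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Results}

\subsection{Introduction}
Let $(X,T^{1,0}X,\cT)$ be a compact Sasakian manifold of dimension $2n+1$, $n\geq1$. The basic example is the unit circle bundle in the dual of a positive line bundle $(L,h)$ over a compact connected complex manifold $M$ of dimension $n$. We call $(M,L,h)$ a \emph{polarized K\"ahler manifold} and denote the curvature form of $h$ by $\omega$.

In view of the theorems of Nash and Kodaira one would like to realize $X$ as a submanifold of a sphere, or $(M,\omega)$ as a submanifold of a projective space. This is rarely possible. Calabi~\cite{Ca53} showed that no open subset of flat $\C^n$ embeds holomorphically and isometrically into a finite dimensional projective space. Faran~\cite{Fa88} and Forstneri\v{c}~\cite{Fo86} found real analytic strictly pseudoconvex hypersurfaces which embed into no sphere. Herrmann--Hsiao--Lamel~\cite[Theorem~1.17]{HHL25} proved that the Sasakian deformations induced by weighted spheres form a set of first category.

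Approximation, on the other hand, is always possible. By results of Tian~\cite{Ti90}, Ruan~\cite{Ru98}, Catlin~\cite{Ca99} and Zelditch~\cite{Ze98}, an orthonormal basis of $H^0(M,L^k)$ defines an embedding $\Phi_k$ with $k^{-1}\Phi_k^*\omega_{FS}\to\omega$ in $\cC^\infty$-topology. Loi--Placini~\cite{LP22} approximated every compact Sasakian structure by structures induced by weighted spheres. Herrmann--Hsiao--Lamel~\cite[Theorems~1.7 and~1.14]{HHL25} did so without changing the Reeb vector field, and also treated pseudohermitian structures, using spheres in $\C^{N_k}$ with $N_k=O(k^{n+1})$.

In these results the dimension of the target grows like a power of $k$ and depends on the manifold. In the theorems of Nash and Kodaira it can be bounded in terms of $n$ alone. We show that for a given accuracy the same is true here, and we find the optimal bound.

\begin{theorem}\label{thm:teaser}
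For each $n\geq1$ there are constants $c_n,C_n,\eps_n>0$ with the following property. Let $0<\eps<\eps_n$, let $(M,L,h)$ be a polarized K\"ahler manifold of dimension $n$ and let $k$ be sufficiently large. Then there is a holomorphic embedding $\Phi\colon M\to\C\mathbb{P}^{N-1}$ with $\Phi^*\mathcal{O}(1)=L^k$ such that
\[
(1-\eps)\,\omega\leq k^{-1}\Phi^*\omega_{FS}\leq(1+\eps)\,\omega
\qquad\text{and}\qquad N\leq C_n\log^n(1/\eps).
\]
Conversely, every embedding with $\Phi^*\mathcal{O}(1)=L^k$ that satisfies the two bounds on the metric has $N\geq c_n\log^n(1/\eps)$.
\end{theorem}

The closest earlier results known to us use a bounded number of functions and give estimates up to a fixed multiplicative constant. Wojtaszczyk~\cite{Wo97} obtained such estimates for homogeneous polynomials on the sphere. Following Donaldson~\cite{Do96}, Mu\~noz--Presas--Sols~\cite{MPS02} constructed approximately holomorphic embeddings into $\C\mathbb{P}^{2n+1}$ with bounded distortion. For complete linear systems on abelian varieties, convergence of the Fubini--Study metrics was studied by Kempf~\cite{Ke92}. Theorem~\ref{thm:teaser} follows from a more precise statement, which is our main result.

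\subsection{Approximation with a Fixed Number of Sections}
For a tuple $s=(s_1,\dots,s_N)\in H^0(M,L^k)^N$ put $|s|^2=\sum_j|s_j|^2_{h^k}$. If the $s_j$ have no common zero, they define a map $\Phi_s\colon M\to\C\mathbb{P}^{N-1}$. We put
\[
\omega_s=k^{-1}\Phi_s^*\omega_{FS}=\omega+k^{-1}\ddb\log|s|^2,
\]
where $\omega_{FS}=\ddb\log|Z|^2$. We measure real $(1,1)$-forms pointwise by the operator norm with respect to $\omega$. All $L^p$-norms on $M$ refer to the volume form normalized to total mass one. For $1\leq p\leq\infty$ put
\[
\cE_p(N,k)=\inf\left\{\|\omega_s-\omega\|_{L^p}\colon s\in H^0(M,L^k)^N,\ \Phi_s\text{ is an embedding}\right\}.
\]

\begin{definition}
The \emph{Hermite constant} of $\R^{2n}$ is
\[
\gamma_{2n}=\sup_\Lambda\ \frac{\min\{|\lambda|^2\colon\lambda\in\Lambda\setminus\{0\}\}}{\covol(\Lambda)^{1/n}},
\]
where $\Lambda$ runs through all lattices. The \emph{linear programming bound} of Cohn--Elkies~\cite{CE03} is
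\[
\gamma_{2n}^{\LP}=\inf_g\ \bigl(g(0)/\hat g(0)\bigr)^{1/n}.
\]
Here $g$ runs through the real Schwartz functions on $\R^{2n}$ with $\hat g\geq0$, $\hat g(0)=\int g>0$ and $g(x)\leq0$ for $|x|\geq1$.
\end{definition}

The Poisson summation formula gives $\gamma_{2n}\leq\gamma_{2n}^{\LP}$.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $0<\gamma_-<\gamma_{2n}$ and $\gamma_+>\gamma^{\LP}_{2n}$. There is a number $N_0$, depending only on $n,\gamma_-,\gamma_+$, with the following property. Let $(M,L,h)$ be a polarized K\"ahler manifold of dimension $n$, let $N\geq N_0$ and $1\leq p<\infty$. Then for all sufficiently large $k$ we have
\begin{itemize}
\item[(i)] $\exp\left(-\frac\pi2\gamma_+N^{1/n}\right)\leq\cE_p(N,k)\leq\exp\left(-\frac\pi2\gamma_-N^{1/n}\right)$,
\item[(ii)] $\exp\left(-\frac\pi2\gamma_+N^{1/n}\right)\leq\cE_\infty(N,k)\leq\exp\left(-\frac\pi2\gamma_-\left(\frac{N}{2n+1}\right)^{1/n}\right)$.
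\end{itemize}
\end{theorem}

Viazovska~\cite{Vi17} proved $\gamma_8^{\LP}=\gamma_8=2$, and Cohn--Kumar--Miller--Radchenko--Viazovska~\cite{CKMRV} proved $\gamma_{24}^{\LP}=\gamma_{24}=4$. In these two cases Theorem~\ref{thm:main} gives the exact rate.

\begin{corollary}\label{cor:exact}
For every polarized K\"ahler manifold of dimension $n\in\{4,12\}$ and every $1\leq p<\infty$ we have
\[
\lim_{N\to\infty}\ \limsup_{k\to\infty}\ \frac{\log\cE_p(N,k)}{N^{1/n}}=
\begin{cases}-\pi&\text{if }n=4,\\ -2\pi&\text{if }n=12.\end{cases}
\]
The same holds with $\liminf$ in place of $\limsup$.
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] In every dimension $\gamma_{2n}^{\LP}\leq4\gamma_{2n}$. To see this, take for $g$ a smoothed autocorrelation of the ball of radius $1/2$ and use the Minkowski--Hlawka theorem. Since $(2n+1)^{1/n}\leq3$, Theorem~\ref{thm:main} determines $\log\cE_p$, $1\leq p\leq\infty$, up to an absolute factor.
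\item[(2)] The equality $\gamma_2^{\LP}=\gamma_2$, conjectured in~\cite{CE03}, gives the limit $-\pi/\sqrt3$ for Riemann surfaces.
\item[(3)] The lower bounds are a quantitative form of Calabi's theorem. They hold for all tuples without common zeros.
\end{itemize}
\end{remark}

\subsection{Convergent Sequences of Embeddings}
We now let the number of sections grow with $k$.

\begin{theorem}\label{thm:smooth}
Let $(M,L,h)$ be a polarized K\"ahler manifold of dimension $n$ and let $\{N_k\}_{k\in\N}$ be a sequence of positive integers. Consider sequences of tuples $s^k\in H^0(M,L^k)^{N_k}$, $k\gg1$, which define embeddings.
\begin{itemize}
\item[(i)] There is such a sequence with $\omega_{s^k}\to\omega$ uniformly if and only if $N_k\to\infty$.
\item[(ii)] There is such a sequence with $\omega_{s^k}\to\omega$ in $\cC^\infty$-topology if and only if $N_k/(\log k)^n\to\infty$.
\end{itemize}
If $N_k/(\log k)^n\to\infty$, one can achieve $|s^k|^2=1+O(k^{-1})$, and hence $\omega_{s^k}=\omega+O(k^{-2})$, in $\cC^\infty$-topology.
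\end{theorem}

Thus slightly more than $(\log k)^n$ sections give the same rate of convergence as a full orthonormal basis.

\subsection{Approximation of Sasakian Structures}
We use the terminology of~\cite{HHL25}. A smooth real function $\varphi$ on $X$ with $\cT\varphi=0$ defines the CR structure
\[
\cV(\varphi)=\{Z-iZ(\varphi)\cT\colon Z\in T^{1,0}X\}.
\]
For $\beta\in\R_+^N$ put $\cT_\beta=i\sum_j\beta_j(z_j\partial_{z_j}-\overline z_j\partial_{\overline z_j})$. The structure $(\cV(\varphi),\cT)$ is \emph{induced by a $\beta$-weighted sphere} if some CR embedding of $(X,\cV(\varphi))$ into $\mathbb{S}^{2N-1}$ maps $\cT$ to $\cT_\beta$.

We assume that $X$ is \emph{regular}, normalized so that $\cT$ generates a free circle action of period $2\pi$. Then $X$ is the circle bundle of a polarized K\"ahler manifold $(M,L,h)$, and $\varphi$ is a function on $M$. The transverse K\"ahler form of $\cV(\varphi)$ is $\omega_\varphi=\omega-2\ddb\varphi$.

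\begin{theorem}\label{thm:sasaki}
Let $(X,T^{1,0}X,\cT)$ be a compact regular Sasakian manifold of dimension $2n+1$.
\begin{itemize}
\item[(i)] For $0<\eps<\eps_n$ there is a function $\varphi$ with $|\omega_\varphi-\omega|\leq2\eps$ such that $(\cV(\varphi),\cT)$ is induced by a weighted sphere in $\C^N$ with $N\leq C_n\log^n(1/\eps)+n+1$. Here $\eps_n$ and $C_n$ are as in Theorem~\ref{thm:teaser}.
\item[(ii)] For a sequence of positive integers $\{N_k\}_{k\in\N}$ the following are equivalent.
\begin{itemize}
\item[(a)] There are functions $\varphi_k\to0$ in $\cC^\infty$-topology such that, for all large $k$, the structure $(\cV(\varphi_k),\cT)$ is induced by a $\beta(k)$-weighted sphere with $\beta(k)\in[k,k+\sqrt k]^{N_k}$.
\item[(b)] $N_k/(\log k)^n\to\infty$.
\end{itemize}
If (b) holds, one can take $\beta(k)\in\{k,k+1\}^{N_k}$ and $\|\varphi_k\|_{\cC^m(X)}=O(k^{-2})$ for all $m$.
\end{itemize}
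\end{theorem}

\begin{remark}
For regular $X$ this replaces the dimension $O(k^{n+1})$ in~\cite[Theorem~1.14]{HHL25} by $(\log k)^{n+o(1)}$, with the same estimates for $\varphi_k$. We prove nothing about Sasakian manifolds which are not regular, and our lower bound does not cover weights spread over a range such as $[1,k]$.
\end{remark}

We have not determined the exact constant for the uniform norm.

\begin{problem}
Can the factor $2n+1$ be removed from Theorem~\ref{thm:main}(ii), or does the optimal constant for $\cE_\infty$ depend on $M$?
\end{problem}

\subsection{Organization of the Paper}
Section~\ref{sec:idea} describes the proofs, and Section~\ref{sec:prelim} collects known results and auxiliary lemmas. In Section~\ref{sec:flat} we treat $\C^n$. Theorems~\ref{thm:teaser}, \ref{thm:main} and~\ref{thm:smooth} are proved in Section~\ref{sec:kahler}, and Theorem~\ref{thm:sasaki} in Section~\ref{sec:sasaki}.

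\section{Idea of the Proofs}\label{sec:idea}

\subsection{The Flat Case}
At the scale $k^{-1/2}$ the line bundle $L^k$ looks like the trivial bundle over $\C^n$ with weight $e^{-|z|^2}$. The model problem is to find a holomorphic map $f\colon\C^n\to\C^N$ with
\begin{equation}\label{eq:model}
|f(z)|^2e^{-|z|^2}=1+O(e^{-y^2/2})
\end{equation}
for $y$ as large as possible. The theta functions of a lattice of covolume $\pi^nN$ solve \eqref{eq:model}, with $y$ equal to the length of a shortest lattice vector. This gives the Hermite constant. Shortest periods also control Seshadri constants of abelian varieties; see Lazarsfeld~\cite{La96}.

For the converse we polarize \eqref{eq:model}, as in Calabi's work~\cite{Ca53}. A three lines argument then shows that $f(z)$ and $f(w)$ are almost orthogonal whenever $1\ll|z-w|\leq y-\sqrt y$. So $f$ behaves like a coloring of $\C^n$ with $N$ colors in which each color class is a packing of balls of diameter $y$. We combine the positivity behind the Welch bound~\cite{We74} with the argument of Cohn--Elkies~\cite{CE03} to show that the linear programming bound still holds for such maps.

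\subsection{The K\"ahler and Sasakian Cases}
For the upper bounds in Theorem~\ref{thm:main} we place copies of the theta functions on small disjoint cells of $M$ and project their sum to holomorphic sections. One family of cells covers almost all of $M$, and $2n+1$ families cover all of $M$. Adding localized functions with distant supports is the device of L{\o}w~\cite{Lo85}, Forstneri\v{c}~\cite{Fo86} and Donaldson~\cite{Do96}.

Theorem~\ref{thm:smooth} requires errors smaller than any power of $k$. Here we split the Bergman kernel over cells of diameter about $\sqrt{\log k/k}$. Each piece has approximate rank $O((\log k)^n)$, a phenomenon familiar from time-frequency localization operators~\cite{Da88}. The Sasakian statements follow by lifting to the circle bundle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $\langle z,w\rangle=\sum_jz_j\overline w_j$ and $B_R=\{z\in\C^n\colon|z|<R\}$. Integrals over subsets of $\C^n$ refer to Lebesgue measure. The letter $C$ denotes constants which may change from line to line.

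If $e$ is a local holomorphic frame of $L$ with $|e|_h^2=e^{-\phi}$, then $\omega=\ddb\phi$. The distance $d$ and the volume form $dV$ on $M$ are those of the metric $\sum\phi_{j\overline l}\,dz_jd\overline z_l$. For each $x\in M$ we fix coordinates $z$ centered at $x$, on a ball of fixed radius, and a frame with $\phi(z)=|z|^2+O(|z|^3)$. Since $M$ is compact, we may assume that all derivatives of $\phi$ are bounded uniformly in $x$.

The \emph{$k$-chart} at $x$ consists of the coordinates $\zeta=\sqrt k\,z$ and the frame $e^k$. In it a tuple $s$ of sections of $L^k$ is represented by a vector valued function $f$ with $|s|^2=|f|^2e^{-\phi_k}$, where
\begin{equation}\label{eq:phik}
\phi_k(\zeta)=k\phi(\zeta/\sqrt k)=|\zeta|^2+O(k^{-1/2}|\zeta|^3).
\end{equation}
We have $\phi_k\to|\zeta|^2$ in $\cC^\infty$-topology on compact sets, uniformly in $x$. Since $k\omega=\ddb\phi_k$, the function $|\omega_s-\omega|$ is comparable to the Euclidean norm of the complex Hessian of $\log|s|^2$ with respect to $\zeta$.

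\subsection{The Bergman Kernel}
Let $\Pi_k$ be the orthogonal projection of $L^2(M,L^k)$ onto $H^0(M,L^k)$, defined using $h^k$ and $dV$. Let $K_k(x,x')$ be its kernel.

\begin{theorem}\label{thm:bergman}
There are constants $C,c>0$ such that the following holds.
\begin{itemize}
\item[(i)] $(\pi/k)^nK_k(x,x)=1+O(k^{-1})$ in $\cC^\infty$-topology.
\item[(ii)] In the $k$-chart at $x$ we have $(\pi/k)^nK_k(\zeta,\xi)\to e^{\langle\zeta,\xi\rangle}$ locally uniformly, and uniformly in $x$.
\item[(iii)] $|K_k(x,x')|\leq Ck^ne^{-c\sqrt k\,d(x,x')}$.
\item[(iv)] For each $Q>0$ there is $b>0$ such that $|K_k(x,x')|=O(k^{-Q})$ uniformly for $d(x,x')\geq b\sqrt{\log k/k}$.
\end{itemize}
\end{theorem}

Part (i) is due to Catlin~\cite{Ca99} and Zelditch~\cite{Ze98}. For (ii) and (iv) see Shiffman--Zelditch~\cite[Section~2]{SZ08}, and for (iii) see Ma--Marinescu~\cite{MM15}.

\subsection{Auxiliary Results}

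\begin{lemma}\label{lem:interp}
Let $j\in\N\cup\{0\}$, $A\geq1$ and $0<\eta<1$. There is a constant $C$, depending only on $n,j,A,\eta$, such that the following holds for large $k$. Let $s$ be a tuple, of any length, of holomorphic sections of $L^k$ over the ball $B_2$ of a $k$-chart, with $|s|^2\leq A$. Then
\[
\bigl\||s|^2\bigr\|_{\cC^j(B_1)}\leq C,\qquad
\bigl\||s|^2-1\bigr\|_{\cC^j(B_1)}\leq C\,\bigl\||s|^2-1\bigr\|_{L^1(B_1)}^{1-\eta}.
\]
\end{lemma}

\begin{proof}
The Cauchy estimates for the vector valued function $f$ do not depend on the number of components. With \eqref{eq:phik} they give the first inequality for every $j$. The second follows from the first and the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|E\|_{\cC^j(B_1)}\leq C\|E\|_{L^1(B_1)}^{1-\eta}\|E\|_{\cC^J(B_1)}^{\eta},
\end{equation}
which holds for $J=J(n,j,\eta)$ large enough.
\end{proof}

\begin{lemma}\label{lem:ddbar}
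There is a constant $C$, depending only on $n$, with the following property. For every $R>0$ and every smooth real function $u$ on $\overline{B_{2R}}$ there is a holomorphic function $H$ on $B_{2R}$ with
\[
\|u-2\re H\|_{L^1(B_R)}\leq CR^2\|\ddb u\|_{L^1(B_{2R})}.
\]
\end{lemma}

\begin{proof}
By scaling we may assume $R=1$. Let $\mathcal A$ be the Banach space of closed real $(1,1)$-forms on $B_2$ with $L^1$ coefficients. Let $\mathcal B$ be the Fr\'echet space of real functions $v\in L^1_{\rm loc}(B_2)$ with $\ddb v\in\mathcal A$. Each element of $\mathcal A$ has a distributional potential on the ball. This potential is locally integrable because its Laplacian is. Hence $\ddb\colon\mathcal B\to\mathcal A$ is surjective, and therefore open. So there is $v\in\mathcal B$ with $\ddb v=\ddb u$ and $\|v\|_{L^1(B_1)}\leq C\|\ddb u\|_{L^1(B_2)}$. The function $u-v$ is pluriharmonic, and we write it as $2\re H$.
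\end{proof}

The next lemma says that $M$ has Nagata dimension $2n$; see Lang--Schlichenmaier~\cite[Section~2]{LS05}.

\begin{lemma}\label{lem:cover}
There is a constant $C$ such that, for each small $r>0$, the manifold $M$ is covered by $2n+1$ finite families of Borel sets of diameter at most $Cr$, where distinct sets of the same family have distance at least $r$.
\end{lemma}

\begin{lemma}\label{lem:emb}
Let $L^k$ be very ample and let $s\in H^0(M,L^k)^N$ have no common zero. Then $|s|^2$ is a limit in $\cC^\infty$-topology of functions $|\tilde s|^2$, where $\tilde s\in H^0(M,L^k)^{N+2n+2}$ defines an embedding.
\end{lemma}

\begin{proof}
A generic tuple $s'$ of $2n+2$ sections defines an embedding. So does $\tilde s=(s,\tau s')$ for every $\tau>0$. Let $\tau\to0$.
\end{proof}

\section{The Flat Case}\label{sec:flat}

\subsection{Theta Functions}

\begin{proposition}\label{pro:theta}
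Let $0<\gamma<\gamma_{2n}$. For all sufficiently large $N$ there is a holomorphic map $\theta\colon\C^n\to\C^N$ with
\[
\bigl||\theta(z)|^2e^{-|z|^2}-1\bigr|\leq\exp\left(-\tfrac\pi2\gamma N^{1/n}\right)\quad\text{for all }z\in\C^n.
\]
\end{proposition}

\begin{proof}
Choose $\gamma'$ with $\gamma<\gamma'<\gamma_{2n}$. Rational lattices are dense and the Hermite quotient is scale invariant. So there is a lattice $\Lambda_0\subset\Z[i]^n$ whose nonzero vectors satisfy $|\lambda|^2\geq\gamma'\covol(\Lambda_0)^{1/n}$. For $j\in\N$ put $\Lambda=\sqrt{2\pi j}\,\Lambda_0$, and for $\lambda\in\Lambda$ define
\[
W_\lambda f(z)=e^{\langle z,\lambda\rangle-|\lambda|^2/2}f(z-\lambda).
\]
Then $W_\lambda W_\mu=e^{-i\im\langle\lambda,\mu\rangle}W_{\lambda+\mu}=W_{\lambda+\mu}$, because $\im\langle\lambda,\mu\rangle\in2\pi\Z$.

Let $\Theta$ be the space of entire functions fixed by all $W_\lambda$. It is the space of sections of a line bundle over $\C^n/\Lambda$, so it has finite dimension. For $f,g\in\Theta$ the function $f\overline ge^{-|z|^2}$ is periodic, and we put $(f,g)=\pi^{-n}\int_{\C^n/\Lambda}f\overline ge^{-|z|^2}$.

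With $e_w(z)=e^{\langle z,w\rangle}$, the series $k_w=\sum_\lambda W_\lambda e_w$ converges and lies in $\Theta$. Unfolding the integral gives
\[
(f,k_w)=\pi^{-n}\int_{\C^n}f\,\overline{e_w}\,e^{-|z|^2}=f(w),\qquad f\in\Theta.
\]
Hence an orthonormal basis $\theta$ of $\Theta$ satisfies
\[
|\theta(z)|^2e^{-|z|^2}=k_z(z)e^{-|z|^2}=\sum_{\lambda\in\Lambda}e^{-|\lambda|^2/2}\,e^{2i\im\langle z,\lambda\rangle}.
\]
The terms with $\lambda\neq0$ are multiples of nontrivial characters of $\C^n/\Lambda$. Integration therefore shows that
\[
N_j:=\dim\Theta=\pi^{-n}\covol(\Lambda)=(2j)^n\covol(\Lambda_0).
\]
Every nonzero $\lambda\in\Lambda$ satisfies $|\lambda|^2\geq\pi\gamma'N_j^{1/n}$. So the sum over $\lambda\neq0$ has modulus at most $C\exp(-\frac\pi2\gamma'N_j^{1/n})$, with $C$ depending only on $\Lambda_0$. Since $N_{j+1}/N_j\to1$, the claim follows for all large $N$ by adding zero components.
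\end{proof}

\subsection{The Linear Programming Obstruction}
The following proposition allows small perturbations of the weight, which may differ from one component to another.

\begin{proposition}\label{pro:LP}
Let $\gamma>\gamma_{2n}^{\LP}$. There is $y_0=y_0(n,\gamma)$ such that the following holds for $y\geq y_0$ and $R=2y^2$. Let $f_1,\dots,f_N$ be holomorphic on $B_R$. Let $P_1,\dots,P_N$ be functions on $B_R\times B_R$ which are holomorphic in the first variable, antiholomorphic in the second and real on the diagonal. Suppose that for all $z,w\in B_R$
\[
|P_j(z,w)-\langle z,w\rangle|\leq y^{-2n-1},\qquad
\Bigl|\sum_{j=1}^N|f_j(z)|^2e^{-P_j(z,z)}-1\Bigr|\leq e^{-y^2/2}.
\]
Then $y^2\leq\pi\gamma N^{1/n}$.
\end{proposition}

\begin{proof}
Put $\delta=y^{-2n-1}$, $f=(f_1,\dots,f_N)$ and $t=|z-w|$. In this proof the constants depend only on $n$, and the terms $o(1)$ refer to $y\to\infty$ and are independent of $N$, $f$ and $P_j$. The assumptions give $|f(z)|^2e^{-|z|^2}=1+O(\delta)$. Define
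\[
G(z,w)=\sum_jf_j(z)\overline{f_j(w)}e^{-P_j(z,w)}-1.
\]
We have $|e^{-\langle z,w\rangle}|\,e^{(|z|^2+|w|^2)/2}=e^{t^2/2}$. So the Cauchy--Schwarz inequality gives, with $C\geq1$,
\begin{equation}\label{eq:G}
|G(z,w)|\leq Ce^{t^2/2},\qquad
\bigl|\langle f(z),f(w)\rangle e^{-\langle z,w\rangle}-1-G(z,w)\bigr|\leq C\delta e^{t^2/2}.
\end{equation}
Put $\Omega=B_{y^2}$.

\smallskip\noindent\textbf{Claim (i):} For $z,w\in\Omega$ with $t\leq y$ we have $|G(z,w)|\leq Ce^{-y^2/2+yt}$.

We may assume $t>0$. Put $m=(z+w)/2$ and $v=(z-w)/(2it)$, so that $|v|=1/2$. The function
\[
H(\tau)=G(m+\tau v,\ m+\overline\tau v)
\]
is holomorphic near the rectangle $|\re\tau|\leq y^2$, $0\leq\im\tau\leq y$, and $H(it)=G(z,w)$. The two arguments of $G$ have distance $\im\tau$. Hence $|H|\leq e^{-y^2/2}$ on the lower side, and $|H|\leq Ce^{y^2/2}$ everywhere by \eqref{eq:G}. Consider the harmonic function
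\[
U(\tau)=\log C-\frac{y^2}{2}+y\im\tau+\frac{\re(\tau^2)+y^2}{y^2}.
\]
Its last term is nonnegative on the rectangle and at least $y^2$ on the vertical sides. So $\log|H|\leq U$ on the boundary, and therefore inside. At $\tau=it$ the last term is at most $1$. This proves the claim.

\smallskip
Now put $y_1=y-\sqrt y$ and
\[
\kappa(z,w)=\frac{|\langle f(z),f(w)\rangle|^2}{|f(z)|^2|f(w)|^2}.
\]

\noindent\textbf{Claim (ii):} For $z,w\in\Omega$ with $t\leq y_1$ we have $\kappa(z,w)\leq e^{-t^2}+C\delta$.

By \eqref{eq:G} and Claim (i),
\[
\sqrt{\kappa(z,w)}=(1+O(\delta))\,\bigl|\langle f(z),f(w)\rangle e^{-\langle z,w\rangle}\bigr|\,e^{-t^2/2}
\leq e^{-t^2/2}+Ce^{-(y-t)^2/2}+C\delta.
\]
The middle term is at most $Ce^{-y/2}\leq C\delta$. Squaring proves the claim.

\smallskip
Fix a function $g$ as in the definition of $\gamma_{2n}^{\LP}$ with $(g(0)/\hat g(0))^{1/n}<\gamma$, and put
\[
I=\int_\Omega\int_\Omega g\Bigl(\frac{z-w}{y_1}\Bigr)\kappa(z,w)\,dz\,dw.
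\]
Since $\hat g\geq0$ we have $g\leq g(0)$. The integrand is nonpositive for $t\geq y_1$. Hence Claim (ii) gives
\begin{equation}\label{eq:upper}
I\leq g(0)\,|\Omega|\Bigl(\int_{\C^n}e^{-|z|^2}+C\delta y^{2n}\Bigr)=g(0)\,|\Omega|\,(\pi^n+o(1)).
\end{equation}

Let $\pi_z$ be the orthogonal projection of $\C^N$ onto the line through $f(z)$. Then
\[
\kappa(z,w)-\frac1N=\operatorname{tr}\Bigl[\Bigl(\pi_z-\frac{\operatorname{Id}}N\Bigr)\Bigl(\pi_w-\frac{\operatorname{Id}}N\Bigr)\Bigr]
\]
is a positive semidefinite kernel. So is $g((z-w)/y_1)$, and by Schur's theorem so is their product. The integral of the product over $\Omega\times\Omega$ is therefore nonnegative. As the radius of $\Omega$ divided by $y_1$ tends to infinity, we obtain
\begin{equation}\label{eq:lower}
I\geq\frac1N\int_\Omega\int_\Omega g\Bigl(\frac{z-w}{y_1}\Bigr)dz\,dw=\frac{|\Omega|\,y_1^{2n}}{N}\,(\hat g(0)+o(1)).
\end{equation}
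Together, \eqref{eq:upper} and \eqref{eq:lower} give $y^{2n}\leq(1+o(1))\,\pi^nN\,g(0)/\hat g(0)$. The proposition follows.
\end{proof}

\section{The K\"ahler Case}\label{sec:kahler}

\subsection{Transplanting the Flat Model}

\begin{lemma}\label{lem:project}
Let $t_k$ be Lipschitz sections of $L^k$ such that $\sup_M|t_k|$ is bounded and $k^{-1/2}\|\overline\partial t_k\|_{L^\infty}\to0$. Then $\sup_M|\Pi_kt_k-t_k|\to0$.
\end{lemma}

\begin{proof}
Let $x_k\in M$ be arbitrary points, and let $u_k$ represent $t_k$ in the $k$-chart at $x_k$. Then $u_k$ is locally uniformly bounded and $\overline\partial u_k\to0$ in $L^\infty_{\rm loc}$. By the Bochner--Martinelli formula the $u_k$ are locally equicontinuous. So every subsequence has a further subsequence converging locally uniformly to an entire function $u$ with $|u|\leq Ce^{|\zeta|^2/2}$.

In the integral $\int K_k(x_k,\cdot)\,t_k\,dV$, the contribution from outside the ball $B_T$ of the $k$-chart tends to zero as $T\to\infty$, uniformly in $k$, by Theorem~\ref{thm:bergman}(iii). By Theorem~\ref{thm:bergman}(ii), along our subsequence the value of $\Pi_kt_k$ at $x_k$ therefore tends to
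\[
\pi^{-n}\int_{\C^n}u(\xi)e^{-|\xi|^2}d\xi=u(0)=\lim u_k(0).\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:transplant}
Let $0<\eps\leq1/8$, and let $\theta\colon\C^n\to\C^N$ be holomorphic with $\bigl||\theta|^2e^{-|z|^2}-1\bigr|\leq\eps$. Then the following holds for large $k$.
\begin{itemize}
\item[(i)] There is $s\in H^0(M,L^k)^{(2n+1)N}$ with $\bigl||s|^2-1\bigr|\leq2\eps$ on $M$.
\item[(ii)] There are $s\in H^0(M,L^k)^N$ and sets $G_k\subset M$ with $\operatorname{vol}(M\setminus G_k)\to0$ such that $|s|^2\leq2$ on $M$, and $\bigl||s|^2-1\bigr|\leq2\eps$ at all points within distance $3k^{-1/2}$ of $G_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $r=k^{-2/5}$ and $\rho=k^{-9/20}$. Consider a finite family of functions $0\leq\chi_a\leq1$ on $M$ with pairwise disjoint supports of diameter $O(r)$ and with Lipschitz constants $O(1/\rho)$. Choose points $x_a$ in the supports. Let $t_a$ be the tuple of sections represented by $\chi_a\theta$ in the $k$-chart at $x_a$, and put $t=\sum_at_a$.

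On the support of $\chi_a$ we have $|\zeta|=O(k^{1/10})$, so $\phi_k-|\zeta|^2=O(k^{-1/5})$ by \eqref{eq:phik}. Hence $|t|$ is bounded and $|\overline\partial t|=O(1/\rho)=o(k^{1/2})$. By Lemma~\ref{lem:project}, applied to each of the $N$ components, the holomorphic tuple $\Pi_kt$ satisfies
\begin{equation}\label{eq:family}
\Bigl||\Pi_kt|^2-\sum_a\chi_a^2\Bigr|\leq\eps\sum_a\chi_a^2+o(1)
\end{equation}
uniformly on $M$.

\smallskip\noindent\underline{Claim (i):} Take the covering $\{U_a\}$ of Lemma~\ref{lem:cover} and put
\[
\psi_a=\max\{0,\,1-3d(\cdot,U_a)/r\},\qquad\chi_a=\psi_a\Bigl(\sum_b\psi_b^2\Bigr)^{-1/2}.
\]
Within each of the $2n+1$ families the supports are disjoint, and $1\leq\sum_b\psi_b^2\leq2n+1$. So the $\chi_a$ have Lipschitz constants $O(1/r)$, and $\sum_a\chi_a^2=1$ when the sum runs over all families. Apply the construction to each family and let $s$ consist of the $2n+1$ resulting tuples. Adding the inequalities \eqref{eq:family} proves (i).

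\smallskip\noindent\underline{Claim (ii):} Fix finitely many disjoint open sets, each relatively compact in a coordinate chart, whose union has full measure. In each of them take all closed cubes of the coordinate grid of mesh $r$ that it contains. Let $\chi_a$ be supported in the interior of the $a$-th cube and equal to $1$ on the concentric cube of side $r-2\rho$. Let $G_k$ be the union of the concentric cubes of side $r-4\rho$. Since $r\to0$ and $\rho/r\to0$, we have $\operatorname{vol}(M\setminus G_k)\to0$. Since $\rho\sqrt k\to\infty$, we have $\sum_a\chi_a^2=1$ within distance $3k^{-1/2}$ of $G_k$. Now (ii) follows from \eqref{eq:family} with $s=\Pi_kt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:teaser}}

\begin{proof}[\textbf{Proof of the upper bounds in Theorem~\ref{thm:main}}]
Choose $\gamma<\gamma_{2n}$ and $\eta\in(0,1)$ with $(1-\eta)\gamma>\gamma_-$. For large $N'$ let $\theta\colon\C^n\to\C^{N'}$ be given by Proposition~\ref{pro:theta}, and put $\eps=\exp(-\frac\pi2\gamma N'^{1/n})$.

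For the uniform norm take $N'=\lfloor(N-2n-2)/(2n+1)\rfloor$ and let $s$ be as in Proposition~\ref{pro:transplant}(i). Lemma~\ref{lem:interp} with $j=2$ gives $|\omega_s-\omega|\leq C\eps^{1-\eta}$ on $M$, where $C$ depends only on $n$ and $\eta$. If $N_0$ is large, this is strictly smaller than the upper bound in (ii). Lemma~\ref{lem:emb} turns $s$ into an embedding with at most $N$ components.

Now let $p<\infty$. By Propositions~\ref{pro:theta} and~\ref{pro:transplant}(i) there is a number $N_1$, depending only on $n$, such that for large $k$ some $s'\in H^0(M,L^k)^{N_1}$ satisfies $1/2\leq|s'|^2\leq2$. Take $N'=N-N_1-2n-2$. Let $s''$ and $G_k$ be as in Proposition~\ref{pro:transplant}(ii), and put $s=(s'',\sqrt\eps\,s')$.

Then $\eps/2\leq|s|^2\leq3$ on $M$. So the first inequality of Lemma~\ref{lem:interp} gives $|\omega_s-\omega|\leq C\eps^{-2}$ on $M$, a bound independent of $k$. Near $G_k$ we have $\bigl||s|^2-1\bigr|\leq4\eps$, so the second inequality gives $|\omega_s-\omega|\leq C\eps^{1-\eta}$ on $G_k$. Hence
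\[
\limsup_{k\to\infty}\|\omega_s-\omega\|_{L^p}\leq C\eps^{1-\eta}.
\]
If $N_0$ is large, this is strictly smaller than the upper bound in (i). We conclude with Lemma~\ref{lem:emb}.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bounds in Theorem~\ref{thm:main}}]
It suffices to treat $p=1$. Choose $\gamma>\gamma_{2n}^{\LP}$ and $\eta>0$ with $(1-2\eta)\gamma_+>\gamma$. Put
\[
\eps=\exp\left(-\tfrac\pi2\gamma_+N^{1/n}\right),\qquad y^2=2(1-2\eta)\log(1/\eps),\qquad R=2y^2.
\]
Then $y^2>\pi\gamma N^{1/n}$. Below, $C$ depends only on $n$ and $\eta$, and $k$ is large in terms of $(M,L,h)$ and $N$.

Suppose that $s\in H^0(M,L^k)^N$ has no common zero and $\|\omega_s-\omega\|_{L^1}\leq\eps$. The volumes of the geodesic balls of radius $5Rk^{-1/2}$ agree up to a factor $1+o(1)$. By Fubini's theorem, the mean of $|\omega_s-\omega|$ over one of these balls is at most $2\eps$. In the $k$-chart at its center we obtain
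\[
\|\ddb\log|s|^2\|_{L^1(B_{4R})}\leq CR^{2n}\eps.
\]
By Lemma~\ref{lem:ddbar} there is a holomorphic function $H$ on $B_{4R}$ such that $u=\log|e^{-H}s|^2$ satisfies
\[
\|u\|_{L^1(B_{2R})}\leq\eps':=CR^{2n+2}\eps.
\]
Since $R=O(\log(1/\eps))$, we have $\eps'\leq1$ if $N_0$ is large.

The function $u+\phi_k$ is plurisubharmonic and $\Delta\phi_k\leq C$ on $B_{2R}$. The sub-mean value inequality on unit balls gives $u\leq C$ on $B_{2R-1}$. So $|e^u-1|\leq C|u|$ there, and $\|e^u-1\|_{L^1(B_{2R-1})}\leq C\eps'$. We apply Lemma~\ref{lem:interp} with $j=0$ to the local tuple $e^{-H}s$, in the $k$-charts at the points of $B_R$. This gives $|e^u-1|\leq C\eps'^{\,1-\eta}$ on $B_R$.

Let $f$ represent $e^{-H}s$, so that $e^u=|f|^2e^{-\phi_k}$. Since $\phi_k\to|\zeta|^2$ uniformly on $B_R$, for large $k$ we have
\[
\bigl||f|^2e^{-|\zeta|^2}-1\bigr|\leq2C\eps'^{\,1-\eta}\leq\eps^{1-2\eta}=e^{-y^2/2}\quad\text{on }B_R,
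\]
provided $N_0$ is large. Proposition~\ref{pro:LP} with $P_j(\zeta,\xi)=\langle\zeta,\xi\rangle$ now gives $y^2\leq\pi\gamma N^{1/n}$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:teaser}}]
Fix $\gamma_\pm$. Adding zero components shows that $\cE_\infty(N,k)$ is nonincreasing in $N$. Apply Theorem~\ref{thm:main}(ii) to $N=\lfloor C_n\log^n(1/\eps)\rfloor$ and to $N=\lfloor c_n\log^n(1/\eps)\rfloor$. If $C_n$ is large and $c_n$ is small, we get $\cE_\infty(N,k)<\eps$ in the first case and $\cE_\infty(N,k)>\eps$ in the second. Choose $\eps_n$ so small that both values of $N$ are at least $N_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

\begin{proposition}\label{pro:sparse}
For each $A>0$ there is $C_A>0$ such that, for all large $k$, some tuple $s$ of at most $C_A(\log k)^n$ holomorphic sections of $L^k$ satisfies
\[
\bigl||s(x)|^2-K_k(x,x)\bigr|\leq k^{-A}\quad\text{for all }x\in M.
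\]
\end{proposition}

\begin{proof}
Put $Q=A+3n+1$. Let $b$ be as in Theorem~\ref{thm:bergman}(iv) and put $r=2b\sqrt{\log k/k}$. Shrinking the sets in Lemma~\ref{lem:cover}, we obtain a partition of $M$ into nonempty Borel sets $U_a$ with the same properties. Since the sets of each family are $r$-separated, there are $O(k^n)$ of them. In the $k$-chart at a point of $U_a$, the set $U_a$ lies in $B_\rho$, where $\rho=C\sqrt{\log k}$. For large $k$ we have $0\leq\phi_k\leq8\rho^2$ on $B_{2\rho}$.

For $\sigma\in H^0(M,L^k)$ let $\tau_a\sigma$ be the section over $U_a$ given by the Taylor polynomial of $\sigma$ of degree less than $D$ in this chart. The function representing $\sigma$ is bounded by $e^{4\rho^2}\sup_M|\sigma|$ on $B_{2\rho}$. By the Cauchy estimates on complex lines through the origin,
\begin{equation}\label{eq:taylor}
\sup_{U_a}|\sigma-\tau_a\sigma|\leq2^{1-D}e^{4\rho^2}\sup_M|\sigma|\leq k^{-Q}\sup_M|\sigma|
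\end{equation}
if $D=\lceil C'\log k\rceil$ and $C'$ is large.

The map $\tau_a\colon H^0(M,L^k)\to L^2(U_a,L^k)$ has rank at most $D^n$. Apply its adjoint to an orthonormal basis of its image and add zero components. This gives a tuple $s_a$ of $D^n$ holomorphic sections.

For $x\in M$ let $b_x\in H^0(M,L^k)$ represent evaluation at $x$ with respect to a unit vector of the fiber. Then $|b_x(x')|=|K_k(x',x)|$, and Parseval's identity gives $|s_a(x)|=\|\tau_ab_x\|_{L^2(U_a)}$. Put $m_a(x)=\|b_x\|_{L^2(U_a)}$. By \eqref{eq:taylor} and Theorem~\ref{thm:bergman}(iii),
\[
|s_a(x)|=m_a(x)+O(k^{n-Q}),\qquad\sum_am_a(x)^2=K_k(x,x)=O(k^n).
\]

For $1\leq i\leq2n+1$ let $s^{(i)}$ be the sum of the tuples $s_a$ over the $i$-th family $\mathcal F_i$. Given $x$, all sets $U_a$ of this family except at most one have distance at least $r/2$ from $x$. For these, $m_a(x)=O(k^{-Q})$ by Theorem~\ref{thm:bergman}(iv). Hence
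\[
|s^{(i)}(x)|=\Bigl(\sum_{a\in\mathcal F_i}m_a(x)^2\Bigr)^{1/2}+O(k^{2n-Q}).
\]
The tuple $s=(s^{(1)},\dots,s^{(2n+1)})$ has $(2n+1)D^n$ components and satisfies $|s(x)|^2=K_k(x,x)+O(k^{3n-Q})$.
\end{proof}

We state the converse in a form which also covers weighted spheres.

\begin{proposition}\label{pro:necessary}
Let $\varphi_k$ be smooth real functions on $M$ with $\ddb\varphi_k\to0$ in $\cC^\infty$-topology. Suppose that for each large $k$ there are integers $\beta_j\in[k,k+\sqrt k]$ and sections $s_j\in H^0(M,L^{\beta_j})$, $1\leq j\leq N_k$, with
\begin{equation}\label{eq:sphere}
\sum_{j=1}^{N_k}|s_j|_{h^{\beta_j}}^2\,e^{2\beta_j\varphi_k}=1.
\end{equation}
Then $N_k/(\log k)^n\to\infty$.
\end{proposition}

\begin{proof}
By elliptic estimates, $\varphi_k$ minus its mean value tends to zero in $\cC^\infty$-topology. Fix an integer $m\geq3$, a number $\gamma>\gamma_{2n}^{\LP}$ and a point of $M$. In the coordinates $z$ at this point, \eqref{eq:sphere} reads
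\[
\sum_j|f_j|^2e^{-\beta_j\psi}=1,\qquad\psi=\phi-2\varphi_k.
\]
The derivatives of $\psi$ of positive order are bounded uniformly in $k$, and its complex Hessian at $0$ tends to the identity matrix. We subtract from $\psi$ the pluriharmonic part of its Taylor polynomial of degree $m$ and absorb it into the $f_j$. After a linear change of coordinates close to the identity we have
\[
\psi(z)=T(z,z)+O(|z|^{m+1}).
\]
Here $T(z,w)$ is the sum of $\langle z,w\rangle$ and of monomials in $(z,\overline w)$ of degrees $3$ to $m$ with bounded coefficients, and $T(z,z)$ is real.

Put $y^2=(m-2)\log k$, $R=2y^2$ and $P_j(\zeta,\xi)=\beta_jT(\zeta/\sqrt k,\xi/\sqrt k)$. Since $|\beta_j/k-1|\leq k^{-1/2}$, for $\zeta,\xi\in B_R$ we have
\begin{align*}
P_j(\zeta,\xi)-\langle\zeta,\xi\rangle&=O(k^{-1/2}R^3)=o(y^{-2n-1}),\\
\beta_j\psi(\zeta/\sqrt k)-P_j(\zeta,\zeta)&=O(k^{-(m-1)/2}R^{m+1})=o(e^{-y^2/2}),
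\end{align*}
uniformly in $j$. All terms of the sum are nonnegative. Hence the functions $f_j(\zeta/\sqrt k)$ satisfy the assumptions of Proposition~\ref{pro:LP} for large $k$, and
\[
(m-2)\log k\leq\pi\gamma N_k^{1/n}.
\]
Since $m$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:smooth}}]
If $N_k\to\infty$, apply Theorem~\ref{thm:main}(ii) with a number $N\leq N_k$ that tends to infinity slowly enough. If $N_k$ is bounded along a subsequence, the lower bound in that theorem excludes uniform convergence. This proves (i).

The necessity in (ii) is Proposition~\ref{pro:necessary} with $\beta_j=k$ and $\varphi_k=-\frac1{2k}\log|s^k|^2$.

For the sufficiency fix $m\in\N$. Take the tuple of Proposition~\ref{pro:sparse} for $A=m+4$ and multiply it by $(\pi/k)^{n/2}$. Call the result $s$. The function $E=|s|^2-(\pi/k)^nK_k(x,x)$ is $O(k^{-m-4})$. By Lemma~\ref{lem:interp} and Theorem~\ref{thm:bergman}(i), each of its derivatives is bounded on the unit ball of every $k$-chart. So \eqref{eq:GN} with $\eta=1/2$ shows that its derivatives of order at most $m$ in these charts are $O(k^{-(m+4)/2})$. Scaling back gives $\|E\|_{\cC^m(M)}=O(k^{-2})$.

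By Lemma~\ref{lem:emb} there are therefore $k_m$ and $C'_m$ with the following property. For $k\geq k_m$, some tuple $s$ with at most $C'_m(\log k)^n$ components defines an embedding and satisfies
\[
\bigl\||s|^2-(\pi/k)^nK_k(x,x)\bigr\|_{\cC^m(M)}\leq k^{-1}.
\]
If $N_k/(\log k)^n\to\infty$, let $m=m(k)$ tend to infinity so slowly that $k\geq k_m$ and $C'_m(\log k)^n\leq N_k$. By Theorem~\ref{thm:bergman}(i) the resulting tuples satisfy $|s^k|^2=1+O(k^{-1})$ in $\cC^\infty$-topology.
\end{proof}

\section{The Sasakian Case}\label{sec:sasaki}

\subsection{Equivariant Maps into Spheres}
Let $X$ be the unit circle bundle in $L^*$. A section $\sigma\in H^0(M,L^\beta)$ defines a holomorphic function $\hat\sigma$ on $L^*$ which is homogeneous of degree $\beta$ on the fibers, and $|\hat\sigma|=|\sigma|_{h^\beta}$ on $X$. The restrictions of these functions are exactly the CR functions $f$ on $X$ with $\cT f=i\beta f$. For $\beta\notin\Z$ the only such function is zero.

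Suppose $\cT f=i\beta f$ and $\cT\varphi=0$. For $Z\in T^{1,0}X$ we have
\[
\bigl(\overline Z+i\overline Z(\varphi)\cT\bigr)(e^{\beta\varphi}f)=e^{\beta\varphi}\,\overline Zf.
\]
Hence, as in~\cite[Section~4]{HHL25}, the maps $F\colon X\to\C^N$ which are CR for $\cV(\varphi)$ and send $\cT$ to $\cT_\beta$ are the maps
\begin{equation}\label{eq:F}
F(x)=\bigl(\hat s_1(e^{\varphi(x)}x),\dots,\hat s_N(e^{\varphi(x)}x)\bigr),\qquad s_j\in H^0(M,L^{\beta_j}).
\end{equation}
Such a map takes values in $\mathbb{S}^{2N-1}$ if and only if $\sum_j|s_j|^2_{h^{\beta_j}}e^{2\beta_j\varphi}=1$.

\begin{lemma}\label{lem:lift}
Let $s\in H^0(M,L^k)^N$ define an embedding and let $L^{k+1}$ be globally generated. Then $\varphi_s=-\frac1{2k}\log|s|^2$ is a limit in $\cC^\infty$-topology of functions $\varphi$ for which $(\cV(\varphi),\cT)$ is induced by a $\beta$-weighted sphere with $\beta\in\{k,k+1\}^{N+n+1}$.
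\end{lemma}

\begin{proof}
Choose $n+1$ sections $s'$ of $L^{k+1}$ without common zero. For $\tau\geq0$ the equation
\[
|s|^2e^{2k\varphi}+\tau^2|s'|^2e^{2(k+1)\varphi}=1
\]
has a unique solution $\varphi=\varphi^\tau$, because the left side increases strictly from $0$ to $\infty$ with $\varphi$. By the implicit function theorem $\varphi^\tau(x)$ is smooth in $(x,\tau)$, and $\varphi^0=\varphi_s$.

For $\tau>0$ consider the holomorphic map $(\hat s,\tau\hat s')$ on the complement of the zero section in $L^*$. It is an immersion, since $\hat s$ is one. If it takes the same value at $v$ and $v'$, then these points lie in the same fiber, because $\Phi_s$ is injective. So $v'=\lambda v$ with $\lambda^k=\lambda^{k+1}=1$, and $v'=v$. Hence the corresponding map \eqref{eq:F} is a CR embedding of $(X,\cV(\varphi^\tau))$ into the sphere. Let $\tau\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sasaki}}

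\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sasaki}}]
We have $\omega_{\varphi_s}=\omega_s$. So (i) follows from Theorem~\ref{thm:teaser} and Lemma~\ref{lem:lift}.

In (ii), assume (a) and discard the components with nonintegral weight, which vanish. By \eqref{eq:F} the remaining components satisfy \eqref{eq:sphere}. Proposition~\ref{pro:necessary} gives (b).

Conversely, assume (b). Theorem~\ref{thm:smooth}, applied to the numbers $N_k-n-1$, gives tuples $s^k$ which define embeddings and satisfy $|s^k|^2=1+O(k^{-1})$ in $\cC^\infty$-topology. Thus $\varphi_{s^k}=O(k^{-2})$ in $\cC^\infty$-topology. By Lemma~\ref{lem:lift} we can choose $\varphi_k$ with $\|\varphi_k-\varphi_{s^k}\|_{\cC^k(M)}\leq k^{-2}$ such that $(\cV(\varphi_k),\cT)$ is induced by a $\beta(k)$-weighted sphere with $\beta(k)\in\{k,k+1\}^{N_k}$. This proves (a) and the last assertion.
\end{proof}

\begin{thebibliography}{99}

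\bibitem{Ca53} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem{Ca99} D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem{CE03} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. 157 (2003), 689--714.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko and M.~Viazovska, \emph{The sphere packing problem in dimension 24}, Ann. of Math. 185 (2017), 1017--1033.

\bibitem{Da88} I.~Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory 34 (1988), 605--612.

\bibitem{Do96} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem{Fa88} J.~J.~Faran, \emph{The nonimbeddability of real hypersurfaces in spheres}, Proc. Amer. Math. Soc. 103 (1988), 902--904.

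\bibitem{Fo86} F.~Forstneri\v{c}, \emph{Embedding strictly pseudoconvex domains into balls}, Trans. Amer. Math. Soc. 295 (1986), 347--368.

\bibitem{HHL25} H.~Herrmann, C.-Y.~Hsiao and B.~Lamel, \emph{Approximation of pseudohermitian structures via embeddings into spheres}, arXiv:2506.14033.

\bibitem{Ke92} G.~Kempf, \emph{Metrics on invertible sheaves on abelian varieties}, in: Topics in algebraic geometry (Guanajuato, 1989), Soc. Mat. Mexicana, 1992.

\bibitem{LS05} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no.~58, 3625--3655.

\bibitem{La96} R.~Lazarsfeld, \emph{Lengths of periods and Seshadri constants of abelian varieties}, Math. Res. Lett. 3 (1996), 439--447.

\bibitem{LP22} A.~Loi and G.~Placini, \emph{Any Sasakian structure is approximated by embeddings into spheres}, arXiv preprint, 2022.

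\bibitem{Lo85} E.~L{\o}w, \emph{Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls}, Math. Z. 190 (1985), 401--410.

\bibitem{MM15} X.~Ma and G.~Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. 362 (2015), 1327--1347.

\bibitem{MPS02} V.~Mu\~noz, F.~Presas and I.~Sols, \emph{Almost holomorphic embeddings in Grassmannians with applications to singular symplectic submanifolds}, J. Reine Angew. Math. 547 (2002), 149--189.

\bibitem{Ru98} W.-D.~Ruan, \emph{Canonical coordinates and Bergman metrics}, Comm. Anal. Geom. 6 (1998), 589--631.

\bibitem{SZ08} B.~Shiffman and S.~Zelditch, \emph{Number variance of random zeros on complex manifolds}, Geom. Funct. Anal. 18 (2008), 1422--1475.

\bibitem{Ti90} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.

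\bibitem{Vi17} M.~Viazovska, \emph{The sphere packing problem in dimension 8}, Ann. of Math. 185 (2017), 991--1015.

\bibitem{We74} L.~R.~Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974), 397--399.

\bibitem{Wo97} P.~Wojtaszczyk, \emph{On highly nonintegrable functions and homogeneous polynomials}, Ann. Polon. Math. 65 (1997), 245--251.

\bibitem{Ze98} S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices 1998, no.~6, 317--331.

\end{thebibliography}

\end{document}
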